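# Hamiltonian Hopf bifurcations in the infinite discrete nonlinear Schrödinger chain: dark solitons, twisted modes and self-trapping beyond the instability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillatory instabilities of the discrete nonlinear Schrödinger equation set in through Hamiltonian Hopf bifurcations, which can be of two types. For the three-site ring, Johansson found numerically that the low-amplitude threshold is of type I and the high-amplitude threshold of type II. We prove this classification and determine the type for the two basic localized structures of the infinite chain. The on-site dark soliton has a type II bifurcation, as the trimer suggests. The twisted localized mode does not follow the trimer. Its first instability is of type I, so exact, exponentially localized two-frequency solutions surround it on the unstable side. We also prove that the resulting dynamics is self-trapped. At a distance $\delta$ beyond the threshold, perturbations of size $\delta$ remain of size at most $\delta^{1/2}$ for times of order $\delta^{-3/2}$, although the linear growth time is only of order $\delta^{-1/2}$.

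## 1. Introduction

Many stationary solutions of the discrete nonlinear Schrödinger (DNLS) equation are stable at weak coupling and become oscillatorily unstable when the coupling grows. The standard examples are the twisted localized mode, with anticontinuous code $(\dots,0,-1,1,0,\dots)$ [2–4], the on-site dark soliton, with code $(\dots,-1,1,0,-1,1,\dots)$ [5], and nonlinear standing waves [6]. In each case two eigenfrequencies of opposite Krein signature collide and become complex.

The nonlinear counterpart of such a collision is a Hamiltonian Hopf (HH) bifurcation [7–9]. For type I, the two families of relative periodic orbits merge and survive on the unstable side, detached from the equilibrium but close to it. For type II, they form a single family which shrinks to a point at the threshold. Linear theory does not distinguish these cases.

Johansson [1] studied the solution $(-1,0,1)$ of the periodic trimer as the simplest model of this mechanism. By numerical continuation he found type I at norm $\mathcal N/C\approx9.077$ and type II at $\mathcal N/C=18$, where $C$ is the coupling. His simulations showed self-trapping near the first threshold only. The infinite lattices which motivated the study were left for later work.

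Goodman [10] has since computed normal forms for a three-mode truncation of a triple-well problem, again finding opposite types, and mentions related work of Basarab on the trimer. Yang [11] derived an amplitude equation by multiple scales for continuum Schrödinger equations with potentials. On the infinite chain, two-frequency solutions are known at weak coupling [12, 13], and the thresholds have been located numerically [4, 5]. Higher harmonics of an internal mode can also destabilize a linearly stable state [14]. To our knowledge, the type of the bifurcation has not been determined for either the dark soliton or the twisted mode.

Our purpose is to determine it, for the full equation and at the actual threshold couplings. Both thresholds are approached from the anticontinuous side, so both correspond to the type II threshold of the trimer. We prove that the dark soliton is indeed of type II, but that the twisted mode is of type I. All decimal inequalities below are outward-rounded bounds which can be checked by hand. No numerical result from the literature enters the proofs.

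In section 2 we locate the Krein collisions. In section 3 we derive the coefficient which decides the type and find its sign in each case. In section 4 we prove self-trapping for the twisted mode, and section 5 concludes.

## 2. The DNLS model, stationary solutions and linear stability

We consider
$$
i\dot\psi_n+(A\psi)_n+|\psi_n|^2\psi_n=0,\qquad (A\psi)_n=\psi_{n+1}+\psi_{n-1},\tag{1}
$$
on $\mathbb Z$ or on the ring $n=-1,0,1$. It conserves
$$
H=-\sum\left(\bar\psi A\psi+\tfrac12|\psi|^4\right),\qquad \mathcal N=\sum|\psi|^2 .
$$
Stationary solutions are $\psi=\phi e^{i\Omega t}$, and we write $p=\phi^2$. In the notation of [1], $C=1$ and $\Omega=\Lambda/C+2$.

All our profiles $\phi$ are real and odd under a reflection. This is $n\mapsto1-n$ for the twisted mode and $n\mapsto-n$ otherwise. We let $\sum'$ denote half the lattice sum and use it in all scalar products. For an even summand it is the sum over $n\ge1$, plus half the central term if there is a central site.

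A perturbation $(ae^{-i\omega t}+\bar be^{i\bar\omega t})e^{i\Omega t}$ solves the linearized equation when $v=(a,b)$ is in the kernel of
$$
M(\omega)=\begin{pmatrix}L-\omega&-p\\-p&L+\omega\end{pmatrix},\qquad L=\Omega-A-2p .
$$
Equivalently, $L_+U=\omega W$ and $L_-W=\omega U$, where $U=a+b$, $W=a-b$ and $L_\pm=L\mp p$. With $\sigma=\mathrm{diag}(1,-1)$, the Krein signature is the sign of $\langle v,\sigma v\rangle$. If $\omega>\|L\|$, the diagonal blocks of $M$ are definite with opposite signs, so $M(\omega)$ is invertible.

The collisions occur among even sequences. Fix one component of $v$ to be 1, and let a hat denote deletion of that component. Where $\hat M$ is invertible, the other rows of $Mv=0$ determine $v(\omega,\Omega)$. The eigenfrequencies are then the zeros of the Schur complement $s=\langle v,Mv\rangle$. Differentiation gives
$$
s_\omega=-\langle v,\sigma v\rangle,\qquad
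\nu:=-\tfrac12s_{\omega\omega}=\langle\widehat{\sigma v},\hat M^{-1}\widehat{\sigma v}\rangle,\tag{2}
$$
$$
\tau:=s_\Omega=\|v\|^2-2{\sum}'p_\Omega\,(a^2+ab+b^2).\tag{3}
$$

We call $(\omega_*,\Omega_*)$, with $\omega_*>0$, a *regular collision* if the following conditions hold there:

- $s=s_\omega=0$ and $\nu\tau\neq0$.
- $L_+$, the odd part of $M(\omega_*)$, and all $M(k\omega_*)$ with $k\geq2$ are invertible.
- If $\phi$ has finite norm, $\langle\phi,L_+^{-1}\phi\rangle\neq0$.

Near such a point,
$$
s=\tau(\Omega-\Omega_*)-\nu(\omega-\omega_*)^2+\dots\tag{4}
$$
The two eigenfrequencies are real on the side $\nu\tau(\Omega-\Omega_*)>0$, which we call the stable side. They are complex on the other side.

### 2.1. The trimer

Here $\phi_0=0$ and $p_1=\Omega+1=\mathcal N/2$. On odd sequences $L_-=0$, so their only eigenfrequency is zero. The even eigenfrequencies are [15, 1]
$$
\omega^2=\tfrac12(\Omega+2)^2+4\pm\tfrac12\sqrt{(\Omega-8)(\Omega^3-8\Omega-16)} .\tag{5}
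$$
They collide at $\Omega=8$ and at the real root $\Omega\approx3.54$ of the cubic, and are complex in between.

Substitution shows that the eigenvector at a collision is
$$
(U_1,U_0)=(1,2\rho),\qquad (W_1,W_0)=\theta(-\rho,1),\qquad \theta^2=\frac{2\rho\Omega-2}{2\rho-1}>0.\tag{6}
$$
Here $\omega=\theta(2\rho-1)$, with $\rho=-1$ at the upper threshold and $\rho=1+2/\Omega$ at the lower one. The kernel is one-dimensional, because three of the four rows determine $v$ from $a_0$.

By (3), $\tau=\rho^2-1+\theta^2/4>0$. Since $\omega_*$ is exactly a double root, $\nu\ne0$. The remaining conditions follow from (5), since $L_+$ equals $-2p_1$ on odd sequences and has determinant $-(2+2p_1)\Omega-2$ on even ones. Thus both collisions are regular. Comparing (4) with (5) gives $\nu>0$ at the upper threshold and $\nu<0$ at the lower one.

### 2.2. The dark soliton

Put $P=\Omega+2$, which is the background intensity. The upper edge of the continuous spectrum is $\omega_e=\sqrt{4(4+2P)}$.

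**Proposition 1.** *In the region $10.5\le\Omega\le12.5$, $\omega_e<\omega<\omega_e+2$, the dark soliton has exactly one collision. It is regular, with $\nu>0$ and $\tau>0$.*

This range contains the numerical threshold $1/P\approx0.07647$ of [5].

*Proof. The profile.* Write $\phi_n=(-1)^nu_n$ with $u_0=0$, so that $u_n^3-\Omega u_n=u_{n+1}+u_{n-1}$. Solving for $u_n\geq\sqrt\Omega$ defines a contraction of the nondecreasing sequences in $[\sqrt\Omega,\sqrt P]$, with constant $1/\Omega$. Its fixed point is analytic in $\Omega$ and tends exponentially to $\sqrt P$. Since $p_1=\Omega+u_2/u_1$, we have $\Omega+1\le p_n\le P$ for $n\ge1$.

In the rest of the proof, operators and unindexed sequences live on $n\ge1$ with a Dirichlet condition, and $e$ is the unit vector at $n=1$. Put
$$
\ell_-=-L_-=p-\Omega+A,\qquad \ell_+=\ell_-+2p.
$$
Both have nonnegative entries. Also $0\le\ell_-\le4$, the lower bound holding because $p-\Omega-A$ annihilates the positive sequence $u$.

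The operator $3p-\Omega-A$ maps $u_\Omega$ to $u$, and $u$ to $2pu$. The maximum principle therefore gives $0\le u_\Omega\le u/(2\Omega+2)$, so
$$
0\le p_\Omega\le P/(\Omega+1)\le1.09 .
$$

*The Schur complement.* Fix $a_0=1$. Let $N=\omega+p+\ell_-$ and $\chi=pN^{-1}e$. The other rows of $Mv=0$ become
$$
a=-N^{-1}(pb+e),\qquad b_0=\frac{2b_1}{\Omega+\omega},\qquad \Big(Z-\frac{2ee^T}{\Omega+\omega}\Big)b=-\chi,
$$
where $Z=\omega-p-\ell_-+pN^{-1}p$. We have
$$
N\ge\omega+\Omega+1>22,\qquad \|pN^{-1}\|\le0.59,\qquad |\chi_n|\le0.59\cdot22^{1-n}.
$$

The form of $Z$ is the maximum over $a$ of the form of $M$, and the latter decreases when $p$ increases. Replacing $p$ by $P$ gives, with $\ell=2+A$,
$$
Z\ge\frac{\omega^2-\omega_e^2+(4-\ell)(4+\ell+2P)}{\omega+P+\ell}>2-A .
$$
The form $D=\langle b,(2-A)b\rangle$ dominates $b_1^2$. Hence the operator in the equation for $b$ exceeds $0.9(2-A)$.

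Summation by parts gives $|\langle\chi,b\rangle|\le0.62\sqrt D$. It follows that $\sqrt D\le0.69$ and $|b_0|\le0.07$, and that
$$
s-\tfrac12(\Omega-\omega)=\langle e,N^{-1}e\rangle+\langle\chi,b\rangle\in[-0.43,\,0.05].\tag{7}
$$

*The band edge.* The equations $\omega U=-\ell_-W-W_0e$ and $\omega W=-\ell_+U-U_0e$ imply
$$
(\omega^2-\ell_+\ell_-)W=W_0\ell_+e-\omega U_0e .
$$
The right side is nonnegative and nonzero, and $\|\ell_+\ell_-\|\le\omega_e^2$. The Neumann series gives
$$
W_n>0,\qquad U_n<0\qquad(n\ge1).\tag{8}
$$

We claim that $\|v\|\to\infty$ as $\omega\downarrow\omega_e$. Otherwise a weak limit gives a positive $W\in\ell^2$ satisfying $\ell_+\ell_-W=\omega_e^2W$ at all $n\ge3$. The positive sequence $y=(A+6+2P)W$ then obeys $((A-2)y)_n=O(e^{-cn})y_n$ for some $c>0$. Summing twice from infinity gives
$$
y_n=\sum_{m>n}(m-n)O(e^{-cm})y_m.
$$
This forces $y_n=0$ for large $n$, a contradiction.

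Since $\|a\|\le0.59\|b\|+0.045$, the claim and (2) give $s_\omega\to+\infty$ at the edge. By (7), $s$ is smaller at $\omega_e+2$ than near the edge. Hence $s$ has an interior maximum.

*Nondegeneracy.* At any critical point of $s$ in $\omega$,
$$
\|b\|^2=\|a\|^2+\tfrac12(1-b_0^2),
$$
so $\|b\|\geq0.7$ and $\|a\|\le0.66\|b\|$. Eliminate $a$ in (2), and restrict the remaining positive form to $b_0=0$. Since $Z\le\omega^2/(\omega+p)\le7.3$, we get
$$
\nu\ge\frac{\|b+pN^{-1}a\|^2}{7.3}-\langle a,N^{-1}a\rangle
\ge\Big(\frac{0.61^2}{7.3}-\frac{0.66^2}{22}\Big)\|b\|^2>0 .
$$
The critical point is therefore unique, and the maximum $m(\Omega)$ is analytic. By (7), $m(10.5)<0<m(12.5)$.

At a zero of $m$, (7) gives $\omega\le\Omega+0.1$. Also $-\langle U,W\rangle=(1-b_0^2)/2\le\frac12$. Thus
$$
(2\Omega+2)\|U\|^2\le\langle U,\ell_+U\rangle\le\tfrac12\omega+1.07\|U\| .
$$
Together with $\|W\|\le(\omega_e/4)\|U\|+0.1$, this yields
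$$
\|U\|\le0.51,\qquad \|W\|\le1.57.\tag{9}
$$
By (3), $\tau\ge\frac12-1.135\|U\|^2-0.045\|W\|^2>0$. Since $m'=\tau$, the zero is unique.

Finally, $Z>0$ makes the odd part of $M(\omega_*)$ invertible. The higher harmonics are covered by $\|L\|\le\Omega+6<2\omega_e$. The operator $L_+$ is invertible because $\ell_+>0$ and the Schur complement at the central site is $\Omega/2+\langle e,\ell_+^{-1}e\rangle>0$. ∎

### 2.3. The twisted mode

**Proposition 2.** *The twisted mode exists for all $\Omega\ge8.8$. It has a regular collision at some $\Omega_*\in(8.8,8.9)$, with $\omega_*\geq6.75$, $\nu>0$ and $\tau>0$. For every $\Omega>\Omega_*$, its entire frequency spectrum is real.*

Thus the first instability occurs at $0.144<C/\Lambda<0.148$, in agreement with the numerical value $0.146$ [4].

*Proof. The profile.* With $r_n=\phi_{n+1}/\phi_n$, the stationary equations on $n\ge1$ are
$$
p_1=\Omega+1-r_1,\qquad p_{n+1}=r_n^2p_n,\qquad r_n=(\Omega-p_{n+1}-r_{n+1})^{-1}.
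$$
If $1/\Omega\le r_n\le1.03/\Omega$ for all $n$, the first two equations give
$$
r_n\le0.1171,\qquad p_2\le0.133,\qquad p_{n+1}\le0.0138\,p_n .\tag{10}
$$
The third equation then maps this set of sequences into itself. Its Lipschitz constant in the supremum norm is at most $0.0138(1+2.4)<1$. The fixed point is the twisted mode, and it is analytic in $\Omega$.

Unless stated otherwise, take $8.8\le\Omega\le8.9$. Then $p_2\ge0.1235$ and $r_2\ge0.1123$, and one more substitution gives
$$
r_1\ge0.1154,\qquad p_2\ge0.1289,\qquad 9.682\le p_1\le9.785 .\tag{11}
$$

*The tail.* Set
$$
X=\Omega-\omega=x+1/x,\qquad \Omega+\omega=y+1/y,\qquad 1.22\le x\le1.25 .
$$
Then $2.0396\le X\le2.05$ and $15.485\le y\le15.697$.

Let $T$ be the restriction of $M$ to $n\ge2$. Let $G_n$ be the $2\times2$ corner block of the inverse of its restriction to sites $\ge n$. Then
$$
G_n^{-1}=\mathrm{diag}\Big(x+\frac1x,\,y+\frac1y\Big)-p_n\begin{pmatrix}2&1\\1&2\end{pmatrix}-G_{n+1},\qquad v_n=G_nv_{n-1}.
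$$
The restriction to $n\ge3$ is positive definite because $X-2>3p_3$. Truncate $p$ at a large site, use backward induction, and pass to the limit. This shows that $G_n$ has nonnegative entries and that, for $n\ge3$,
$$
\mathrm{diag}\Big(\frac1x,\frac1y\Big)\le G_n\le\mathrm{diag}\Big(\frac1{x-3.1p_n},\frac1{y-3.1p_n}\Big).
$$
Consequently $E_n=G_n-\mathrm{diag}(1/x,1/y)$ satisfies
$$
0\le E_n\le0.0138^{\,n-3}\,\mathrm{diag}(0.0039,\,0.00003).\tag{12}
$$

The off-diagonal entry of $G_2^{-1}$ thus lies in $[-0.1334,-0.1289]$, and its second diagonal entry in $[15.21,15.44]$. Inversion shows that $T>0$ and that $G_2=\begin{pmatrix}\alpha&\gamma\\\gamma&\beta\end{pmatrix}$ has
$$
0.258\le x-1/\alpha\le0.272,\qquad 0.0084\le\gamma\le0.0093,\qquad 0.0648\le\beta\le0.066 .\tag{13}
$$
In particular $1.008\le\alpha\le1.055$. The upper bounds on $\alpha$ and $\beta$, and the positivity of $T$ and $\gamma$, hold for all $\Omega\ge8.8$.

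*The collision.* Fix $b_1=1$ and write $a_1=-\xi$. The rows at $n=1$ give
$$
\xi=\frac{p_1+\gamma}{2p_1+1-X+\alpha},\qquad s=(p_1+\gamma)\xi-(3+X-2r_1+\beta).\tag{14}
$$
The denominator exceeds $19.32$. It is minus the Schur complement of $T$ in $\hat M$, so $\hat M$ is invertible with exactly one negative direction.

The numerator of $2\xi-1$ is $2\gamma+X-1-\alpha\in[0,0.061]$. Using also $-a_2=\alpha\xi-\gamma$ and $b_2=\beta-\gamma\xi$, we obtain
$$
0.5\le\xi\le0.5016,\qquad 0.494\le-a_2\le0.521,\qquad 0.060\le b_2\le0.062 .\tag{15}
$$
By (12) and induction,
$$
0.999\le x^{n-2}a_n/a_2\le1.006,\qquad |b_n|\le0.011|a_n|\qquad(n\ge3).\tag{16}
$$

At $x=1.22$, (13) gives $|a_2|\ge0.51$. Hence $\sum_{n\ge2}a_n^2>0.79$ and $\langle v,\sigma v\rangle>0$. At $x=1.25$, it gives $|a_2|\le0.505$. Hence $\sum_{n\ge2}a_n^2<0.72$ and $\langle v,\sigma v\rangle<0$.

Let $J=\langle\sigma v,T^{-1}\sigma v\rangle$, taken over $n\ge2$. The Cauchy–Schwarz inequality gives $J\ge a_2^2/X\ge0.119$ and
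$$
\nu\ge J-(\xi+\sqrt{\alpha J})^2/19.32\ge0.89J-0.027>0 .
$$
Thus $s$ is strictly concave in $\omega$ and has an interior maximum $m(\Omega)$.

At $\Omega=8.8$, (14) gives $s\le9.694\cdot0.5016-4.870<0$. For any $\Omega\ge8.9$ and $x=1.25$, we have $\alpha<X-1$, so $\xi>\frac12$. Therefore
$$
s>\frac\Omega2+\frac{3}{2\Omega}-4.616>0 .\tag{17}
$$
So $m$ has a zero in $(8.8,8.9)$.

*Transversality.* Put $f_0=2\phi(a^2+ab+b^2)$. Since $L_+\phi_\Omega=-\phi$, equation (3) reads
$$
\tau=\|v\|^2+2\langle\phi,L_+^{-1}f_0\rangle .\tag{18}
$$
At the maximum, $\|v\|^2=2\sum b_n^2\in[2.0072,2.0079]$.

Let $T_+$ be the restriction of $L_+$ to $n\ge2$. It is positive, and its inverse has positive entries. The first column of the inverse is $z_n=g_2\cdots g_n$, where $g_n=(\Omega-3p_n-g_{n+1})^{-1}$. Here $0.119\le g_2\le0.121$, and $g_n\le0.116$ for $n\ge3$.

For odd sequences written as $F=\phi_1(F_1,w)$ and $F'=\phi_1(F_1',w')$, block inversion gives
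$$
\langle F,L_+^{-1}F'\rangle=p_1\langle w,T_+^{-1}w'\rangle-\zeta\,(F_1+\langle z,w\rangle)(F_1'+\langle z,w'\rangle),\tag{19}
$$
where $\zeta=p_1/(2p_1+g_2-r_1)\in[0.4998,0.5]$.

For $\phi=\phi_1(1,u)$, geometric sums give $0.0137\le\langle z,u\rangle\le0.0144$. Splitting off site 2 gives
$$
p_1\langle u,T_+^{-1}u\rangle\le p_1\Big(\frac{0.0144^2}{0.119}+0.00003\Big)\le0.018 .
$$
For $f_0=\phi_1(2-2\xi+2\xi^2,w)$, (15) and (16) give $0\le w\le0.49u$ and $w_2\ge0.434u_2$. Hence
$$
1.5059\le2-2\xi+2\xi^2+\langle z,w\rangle\le1.5071 .
$$
Inserting these bounds in (19), we find
$$
-\langle f_0,L_+^{-1}f_0\rangle\ge1.129,\qquad -\langle\phi,L_+^{-1}\phi\rangle\ge0.495,\qquad 0.754\le-\langle\phi,L_+^{-1}f_0\rangle\le0.765 .\tag{20}
$$
Therefore $0.47\le\tau\le0.5$, and the zero $\Omega_*$ of $m$ is unique.

*The remaining spectrum.* The operator $L_+$ is invertible in both parity sectors, since its Schur complement at site 1 is negative. The site-1 entry of $L$ exceeds $-11.7$ and its tail lies between $6.5$ and $10.9$. Hence $\|L\|<12<2\omega_*$, which covers the higher harmonics.

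On $n\geq1$, the odd part of $M$ equals the even part plus twice the projection on site 1. If $s>0$, both parts are positive definite on a subspace of codimension one. If $s=0$, this remains true of the odd part. That part also has a negative direction, namely $a_1$, so it is invertible. The collision is thus regular.

Now let $\Omega>\Omega_*$. By the above and (17), we can choose $\omega_0$ with $s(\omega_0)>0$. Each sector contains an eigenvector with real frequency on which the form $M(\omega_0)$ is nonpositive:

- In the odd sector, take the phase mode $(\phi,-\phi)$.
- In the even sector, $T>0$ for $|\omega|\le\omega_0$ by symmetry and convexity. The site-1 block of $M(0)$ is negative definite, so $s(0)<0$. Thus $s$ vanishes at some $\omega_1\in(0,\omega_0)$. The eigenvectors $(a,b)$ and $(b,a)$ for $\pm\omega_1$ give opposite values of $\langle v,\sigma v\rangle$, so one of them serves.

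The essential spectrum is real. An eigenvector with nonreal frequency would be neutral for $M(\omega_0)$, and orthogonal in this form to the vector just found. Together they would span a nonpositive plane, contradicting positivity in codimension one. ∎

## 3. Two-frequency solutions and their bifurcations

As in [1, 12], we seek time-reversible solutions
$$
\psi(t)=e^{i\Omega't}\sum_{k\in\mathbb Z}c_ke^{-ik\omega t},\qquad c_k\ \text{real}.\tag{21}
$$
For the trimer and the twisted mode, we compare solutions at fixed norm. Thus $\Omega'$ is unknown, and $\mathcal N$ equals the norm of $\phi(\Omega)$. For the dark soliton we fix the background, so $\Omega'=\Omega$.

At a regular collision, put $f_2=\phi(a^2+2ab)$, $f_{-2}=\phi(b^2+2ab)$ and $f=(f_2,f_{-2})$, with $f_0$ as before. Define $Q=Q_d+Q_0+Q_2$ by
$$
\begin{aligned}
Q_d&=-\tfrac12{\sum}'(a^4+4a^2b^2+b^4),\\
Q_0&=-\langle f_0,L_+^{-1}f_0\rangle+\frac{\tau^2}{4\langle\phi,L_+^{-1}\phi\rangle},\\
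Q_2&=-\langle f,M(2\omega_*)^{-1}f\rangle .
\end{aligned}\tag{22}
$$
The second term of $Q_0$ is omitted for the dark soliton. The following is the usual Lyapunov–Schmidt description of the HH bifurcation (cf. [7, 8], and [11] for a related coefficient).

**Proposition 3.** *Suppose $Q\ne0$. Near a regular collision, the nonstationary solutions (21) close to $\phi$ are given, up to a half-period shift, by*
$$
(c_1,c_{-1})=\varepsilon v(\omega,\Omega)+O(\varepsilon^3),\qquad
\varepsilon^2=-\frac{s(\omega,\Omega)}{2Q}\,(1+o(1))>0 .\tag{23}
$$
*On the infinite chain they approach the vacuum or the background exponentially in $n$. The bifurcation is of type I if $\nu Q>0$ and of type II if $\nu Q<0$.*

*Proof.* The solutions are the critical points of
$$
\tfrac12\,\overline{H+\Omega'(\mathcal N-\mathcal N(\phi))}-\omega\sum_kk\|c_k\|^2
$$
on $H^1$ loops with values in $\phi+\ell^2$. The bar denotes the period average. For the dark soliton, the value at $\phi$ is subtracted term by term and $\Omega'$ is not varied.

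The Hessian has blocks $M(k\omega)$, $k\ge1$, and a block $L_+$, which is bordered by $\phi$ when $\Omega'$ is varied. By regularity its kernel is spanned by $v$. The inverses of the other blocks are $O(1/k)$. The implicit function theorem therefore eliminates all variables except $\varepsilon$, and the half-period shift makes the reduced function even in $\varepsilon$.

Its quadratic coefficient is $s$. To find the quartic coefficient at the collision, write
$$
c_0=\phi+\varepsilon^2w_0,\qquad (c_2,c_{-2})=\varepsilon^2w,\qquad \Omega'=\Omega+\varepsilon^2\mu .
$$
The coefficient is the critical value of
$$
Q_d+\langle w_0,L_+w_0\rangle-2\langle f_0,w_0\rangle+\mu\big(2\langle\phi,w_0\rangle+\|v\|^2\big)+\langle w,M(2\omega_*)w\rangle-2\langle f,w\rangle .
$$
By (18) this value is $Q$. Differentiating the reduced function in $\varepsilon$ gives (23).

A sufficiently weak exponential weight changes the linear operators by a small bounded perturbation. The construction can therefore be repeated in the weighted space, which proves localization.

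Finally, insert (4) in (23). For $\nu Q>0$, solutions exist on the unstable side for all $\omega$ near $\omega_*$, with a positive minimal amplitude. For $\nu Q<0$, they exist only on the stable side, between the two eigenfrequencies. ∎

When $\|L\|<2\omega_*$ on odd sequences, $Q_2$ has the variational form
$$
Q_2=\max_c\min_d\big\{\langle c,(L-2\omega_*)c\rangle+\langle d,(L+2\omega_*)d\rangle-2\langle pc,d\rangle-2\langle f_2,c\rangle-2\langle f_{-2},d\rangle\big\}.\tag{24}
$$
We shall use it for both upper and lower bounds.

### 3.1. The trimer and the 'type II' bifurcation of the dark soliton

**Theorem 1.** *For the trimer, the bifurcation at $\mathcal N\approx9.077$ is of type I and that at $\mathcal N=18$ is of type II. For the dark soliton of the infinite chain, the bifurcation of Proposition 1 is of type II.*

*Proof.* In all three cases $\phi_0=0$. On odd sequences, $L_-\le0$ and $\|L\|<2\omega_*$. For the trimer, the last inequality follows from (5).

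Since $L_+\le-2p$, the second term of $Q_0$ is negative when present. Hence
$$
Q_0\le\sum_{n\ge1}\frac{f_0^2}{2p}=\frac18\sum_{n\ge1}(3U^2+W^2)^2 .
$$
Since $L\le-p$, replacing $L$ by $-p$ can only increase (24). The sites then decouple. With $\lambda=pUW/\omega_*$, inversion of the $2\times2$ blocks gives
$$
Q_2\le\frac14\sum_{n\ge1}\big[\lambda(3U^2-W^2)-\lambda^2\big]\le\frac1{16}\sum_{n\ge1}(3U^2-W^2)^2 .
$$
We now add $Q_d$, using $a^4+4a^2b^2+b^4=(3U^4+2U^2W^2+3W^4)/8$. The terms in $W_n^4$ cancel for $n\ge1$, leaving
$$
Q\le\frac14\sum_{n\ge1}U_n^2(6U_n^2+W_n^2)-\frac14\big(a_0^4+4a_0^2b_0^2+b_0^4\big).\tag{25}
$$

For the trimer, (6) turns this into
$$
Q\le-\tfrac32(\rho^4-1)-\tfrac3{32}\theta^4<0 .
$$
The two types follow from the opposite signs of $\nu$ found in section 2.1.

For the dark soliton, (8) implies $\sum_{n\geq1}U_n^2W_n^2\le\langle U,W\rangle^2\le\frac14$. With (9) and $a_0=1$,
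$$
Q\le\tfrac32(0.51)^4+\tfrac1{16}-\tfrac14<0 .
$$
Since $\nu>0$, the bifurcation is of type II. ∎

### 3.2. The 'type I' bifurcation of the twisted mode

The negative term in (25) is the self-interaction of the empty central site. The twisted mode has no such site, and the balance changes.

**Theorem 2.** *The first instability of the twisted mode on the infinite chain is a type I bifurcation. For small $\delta=\Omega_*-\Omega>0$ and every $\omega$ near $\omega_*$, there is an exponentially localized two-frequency solution with the same norm as the unstable twisted mode. The smallest amplitude in this family satisfies $\varepsilon^2\sim\tau\delta/(2Q)$.*

*Proof.* Since $\nu>0$, it suffices to show that $Q>0$.

By (15) and (16), the contributions to $-2Q_d$ from $n=1$, $n=2$ and $n\ge3$ are at most $2.0698$, $0.0779$ and $0.0622$. Hence $Q_d\ge-1.105$.

By (20) and $0<\tau\le0.5$,
$$
Q_0\ge1.129-\frac{0.5^2}{4\cdot0.495}\ge1.002 .
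$$

For $Q_2$, consider $R=L+2\omega_*$ on odd sequences. Its site-1 entry is $\Omega-1-2X+2r_1\ge3.93$, and its tail exceeds $20$. Since $(3.93-3.86)(20-3.86)>1$, we have $R\ge3.86$.

In (24), choose $c$ supported at site 1, with $c_1=0.15/\phi_1$. Then
$$
\langle c,(L-2\omega_*)c\rangle=-0.0225\,\frac{2\omega_*+p_1-r_1}{p_1}\ge-0.0542,
$$
$$
-2\langle f_2,c\rangle=0.3(2\xi-\xi^2)\ge0.225,
$$
$$
\|f_{-2}+pc\|^2\le p_1(1.15-2\xi)^2+0.0006\le0.2208 .
$$
Minimizing over $d$ gives
$$
Q_2\ge0.225-0.0542-0.2208/3.86\ge0.113 .
$$
Altogether, $Q\ge-1.105+1.002+0.113=0.01>0$. ∎

## 4. Instability-generated dynamics

We now show that the sign of $Q$ confines the unstable dynamics, even in the presence of the continuous spectrum. Let $\phi_*$ denote the twisted mode at $\Omega_*$.

**Theorem 3.** *There are positive constants $\eta_0$, $c$ and $K$ with the following property. If $0<\eta<\eta_0$ and $\|\psi(0)-\phi_*\|_{\ell^2}\le\eta^2$, then the solution of (1) on $\mathbb Z$ satisfies*
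$$
\inf_\theta\|\psi(t)-e^{i\theta}\phi_*\|_{\ell^2}\le K\eta\qquad\text{for }|t|\le c\,\eta^{-3}.
$$

No symmetry of the initial data is assumed. Taking $\eta$ to be a suitable multiple of $\sqrt\delta$ covers all perturbations of size $O(\delta)$ of the unstable mode $\phi(\Omega_*-\delta)$. By (4), its linear growth rate is of order $\sqrt\delta$, so the estimate holds over an interval of order $1/\delta$ growth times.

The proof combines the Lyapunov function used at a finite-dimensional $1{:}{-1}$ resonance [16] with a normal form on $\ell^2$, in the spirit of [17]. The additional point is that the whole radiation field can be included in the Lyapunov function.

*Proof. Reduction.* Use $d=(\psi_1-\psi_0)/\sqrt2$ as one coordinate in an orthonormal basis of $\ell^2$. Let $z$ consist of the remaining coordinates multiplied by $|d|/d$. At fixed norm, $z$ obeys canonical equations whose Hamiltonian is $H$ evaluated at $d=(\mathcal N-\|z\|_{\ell^2}^2)^{1/2}$.

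By (20), $d\mathcal N/d\Omega>0$. We can therefore label the norm by $\delta=\Omega_*-\Omega$, and our data have $|\delta|=O(\eta^2)$. Translate the equilibrium to $z=0$, and call the resulting analytic Hamiltonian $h(z,\delta)$. We normalize it with the half sum, and so that $h(0,\delta)=0$. Its linearization is the linearized DNLS flow on the symplectic complement of $\mathrm{span}\{i\phi,\phi_\Omega\}$.

*The linear flow.* At $\delta=0$, section 2.3 shows that $M(\omega_*)$ has two negative directions, one in each parity sector. Its kernel is spanned by $v$.

The Jordan chains at $0$, $-\omega_*$ and $\omega_*$ span three invariant planes. They are $\sigma$-nondegenerate and mutually $\sigma$-orthogonal. On each of the first two, the form $M(\omega_*)$ is nondegenerate and has a neutral vector. These two planes thus account for both negative directions. On the third the form is nonnegative with kernel $\mathbb Cv$, since $\nu>0$.

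It follows that $M(\omega_*)$ is positive definite on the $\sigma$-orthogonal complement of the three planes, which we call the radiation space. Interchanging $a$ and $b$ shows the same for $M(-\omega_*)$, and hence for $M(0)$. The radiation spectrum is therefore real. Since $\|L\|<12$, it is a compact subset of
$$
\omega_*<|\omega|<12<2\omega_* .\tag{26}
$$

After a linear symplectic change depending analytically on $\delta$, the spectral projections onto the positive and negative frequency parts, and onto the radiation, are independent of $\delta$. Kato's transformation function [18] provides such a change.

Describe $z$ by its positive-frequency part $u$, and put $S=\langle u,\sigma u\rangle$. This function generates the rotation of the phase of $u$ and commutes with the quadratic part $h_2$ of $h$. At $\delta=0$,
$$
h_2-\omega_*S=\langle u,M(\omega_*)u\rangle .
$$
Write $u=qv+y$, where $q\in\mathbb C$ and $y$ lies in a fixed complement containing the radiation. The last form is then bounded below by a positive multiple of $\|y\|^2$.

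*The normal form.* Consider bounded polynomials with $j$ factors $u$ and $l$ factors $\bar u$, where $j\ne l$. On these, the Poisson bracket with $h_2$ is a sum of commuting operators, one for each factor. Its spectrum therefore lies in $i$ times the set of the corresponding signed sums of frequencies.

By (26), these sums have modulus at least $2\omega_*-12>0$ in two cases:

- The degree is three or four.
- At most one factor belongs to the radiation space.

The homological equation can be solved in both cases, analytically for small $\delta$. The generating polynomials have bounded polynomial vector fields on $\ell^2$, so their flows are analytic near zero. Removing these terms successively through degree six gives
$$
h=h_2+h_4+O(\|z\|^5),\qquad \{h_4,S\}=0,\qquad \{h,S\}=O(\|z\|^3\|y\|^2+\|z\|^7).\tag{27}
$$

*The quartic coefficient.* At $\delta=0$ and $y=0$, invariance gives $h_4=Q'|q|^4$ for some real $Q'$. We check that $Q'=Q$.

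Let $\kappa$ be the value of $\partial_\delta h_2$ at $u=v$. In the new coordinates the colliding frequencies obey $\nu(\omega-\omega_*)^2=\kappa\delta+o(\delta)$. Comparison with (4) gives $\kappa=-\tau$.

Now take the exact solutions (23) with $\omega=\omega_*$. They have
$$
\delta=2Q\varepsilon^2/\tau+O(\varepsilon^4),\qquad u=\varepsilon e^{-i\omega_*t}v+O(\varepsilon^2).
$$
Pair their equation of motion with $e^{-i\omega_*t}v$ and average over a period. The linear term at $\delta=0$ drops out, leaving $2\kappa\delta\varepsilon+4Q'\varepsilon^3=O(\varepsilon^4)$. Hence $Q'=Q>0$.

*The estimate.* Let $F=h-\omega_*S$. The preceding steps give, near zero,
$$
F\ge c_1\|y\|^2+Q|q|^4-C_1\big(|\delta|\|z\|^2+|q|^3\|y\|+\|y\|^4+\|z\|^5\big).
$$
By Young's inequality, in a sufficiently small fixed ball,
$$
F\ge c_2(\|y\|^2+|q|^4)-C_2\delta^2 .
$$
Initially $F=O(\eta^4)$. As long as $F\le F(0)+\eta^4$, we therefore have $|q|=O(\eta)$ and $\|y\|=O(\eta^2)$.

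Since $h$ is conserved, (27) then gives $|\dot F|=\omega_*|\dot S|=O(\eta^7)$. The assumed bound on $F$ consequently persists for $|t|\le c\eta^{-3}$. Undoing the changes of variables proves the theorem. ∎

## 5. Conclusions

We have proved the classification of the two HH bifurcations of the DNLS trimer and carried it over to the infinite chain. The trimer predicts the dark soliton correctly. In both, the self-interaction of the empty site makes $Q$ negative through the inequality (25), so the threshold met from the anticontinuous side is of type II.

The prediction fails for the twisted mode. There $Q$ is positive, exact two-frequency solutions persist beyond the threshold, and the unstable dynamics stays close to the stationary solution for many growth times.

Some questions remain open. We have classified time-reversible two-frequency solutions, but have not determined their Floquet stability. Theorem 3 is a finite-time result. Its time scale is set by a fifth-order resonance, since $3\omega_*$ is a sum of two band frequencies, and the effect of this resonance on longer times is not known. Standing waves of general wave number, and the global loss of self-trapping observed in [1] near $\mathcal N/C=10.6$, also lie outside the present analysis.

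## References

[1] M. Johansson, J. Phys. A **37** (2004) 2201; arXiv:nlin/0307057.

[2] S. Darmanyan, A. Kobyakov and F. Lederer, JETP **86** (1998) 682.

[3] P. G. Kevrekidis, A. R. Bishop and K. Ø. Rasmussen, Phys. Rev. E **63** (2001) 036603.

[4] D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212** (2005) 1.

[5] M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82** (1999) 85.

[6] A. M. Morgante, M. Johansson, G. Kopidakis and S. Aubry, Phys. Rev. Lett. **85** (2000) 550.

[7] J.-C. van der Meer, *The Hamiltonian Hopf Bifurcation*, Lecture Notes in Mathematics 1160 (Springer, 1985).

[8] T. J. Bridges, Math. Proc. Camb. Phil. Soc. **108** (1990) 575.

[9] A. Lahiri and M. S. Roy, Int. J. Non-Linear Mech. **36** (2001) 787.

[10] R. H. Goodman, Physica D **359** (2017) 39; arXiv:1612.02041.

[11] J. Yang, SIAM J. Appl. Math. **76** (2016) 598.

[12] M. Johansson and S. Aubry, Nonlinearity **10** (1997) 1151.

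[13] P. G. Kevrekidis and M. I. Weinstein, arXiv:nlin/0204032.

[14] P. G. Kevrekidis, D. E. Pelinovsky and A. Saxena, Phys. Rev. Lett. **114** (2015) 214101.

[15] J. Carr and J. C. Eilbeck, Phys. Lett. A **109** (1985) 201.

[16] A. G. Sokol'skii, J. Appl. Math. Mech. **38** (1974) 741.

[17] D. Bambusi, Nonlinearity **9** (1996) 433.

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), chapters II and VII.
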